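\documentclass[a4paper,10pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ph}{Poincar\'e--Hopf Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Commuting diffeomorphisms]{A short proof of Firmo's theorem on\\
commuting diffeomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a closed surface with nonzero Euler characteristic, any number of commuting
diffeomorphisms taken from one fixed $C^1$-neighborhood of the identity have a
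common fixed point. We prove this theorem of Firmo by a single induction, quoting
no result beyond the Poincar\'e--Hopf Theorem and the elementary topology of
surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Bonatti \cite{b1,b2} showed that $k$ commuting diffeomorphisms of a closed surface
with nonzero Euler characteristic have a common fixed point if they are
sufficiently $C^1$-close to the identity. This is a discrete counterpart of Lima's
theorem on commuting vector fields \cite{lima}. Firmo \cite{f} then proved that the
required closeness does not depend on $k$.

\begin{thm}[Firmo]\label{TC}
For every closed surface $\Sigma$ with $\chi(\Sigma)\neq0$, the identity has an open
neighborhood $\cV$ in $\Diff^1(\Sigma)$ such that every abelian group generated by a
subset of $\cV$ fixes a point of $\Sigma$.
\end{thm}

The aim of this note is to give a short and self-contained proof.

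The proof in \cite{f} cuts $\Sigma$ along closed polygons inscribed in orbits. It
imports local results from \cite{b2} and a fixed point lemma for discs from
\cite{b1}, and needs three more lemmas to keep the polygons apart. It then runs two
inductions, one for few generators and one for many, each of which constructs
infinitely many disjoint cylinders with area bounded below. For higher genus there is
another route: Franks, Handel and Parwani \cite{fhp} find a common fixed point
assuming only that the maps are isotopic to the identity, and Rib\'on \cite{r} extends
this to nilpotent groups. Those stronger results rest on relative Nielsen theory and
Thurston normal forms.

Several of our ingredients come from the earlier proofs. The estimates on
displacements, the closing of an orbit into a simple curve, the use of the
Poincar\'e--Hopf Theorem and the products $f\circ t^j$ are due to Bonatti. From Firmo
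we take the form of the inductive statement, on subsurfaces with boundary, and the
observation that products can be avoided when there are many generators. The
simplification comes from three changes.

\begin{itemize}
\item We work with the open set where one map moves points much farther than the
others do. Its components trap orbits and curves, and only finitely many of them
matter. Counting them replaces the infinite constructions, the area estimates and the
lemma for discs.
\item A boundary curve is only asked to satisfy pointwise inequalities, encoded by a
vector of integer weights. A one-line comparison of norms then replaces the three
disjointness lemmas.
\item At stage $n$ we allow the exponents $0\leq j\leq N/n$, where $N$ depends only on
$\Sigma$. This treats few and many generators alike, so there is only one induction.
\end{itemize}

The bound on derivatives is essential to our argument, which therefore says nothing
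about the question raised in \cite{f} for homeomorphisms $C^0$-close to the identity.

\section{Notations and definitions}

Maps close to the identity preserve each component of $\Sigma$, so we may assume that
$\Sigma$ is connected. It need not be orientable. We embed it smoothly in a Euclidean
space $E$, where all norms and angles are measured, and put
$$N=|\chi(\Sigma)|+2,\qquad \eta=\frac1{8N^2}.$$
For nearby points $x,y\in\Sigma$, the \emph{segment} $[x,y]$ is the shortest geodesic of
$\Sigma$ from $x$ to $y$, parametrized by $[0,1]$. We shall use several times that, for
$u,w\in E$,
\begin{equation}\label{angle}
\|u-w\|<\tfrac12\|w\|\quad\Longrightarrow\quad
\|u\|>\tfrac12\|w\|\ \text{ and }\ \angle(u,w)<\pi/6.
\end{equation}

The \emph{displacement} of $f\in\Diff^1(\Sigma)$ is the map
$$X_f:\Sigma\to E,\qquad X_f(x)=f(x)-x.$$
Compositions are written as products, and $\Fix(H)$ is the set of points fixed by every
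term of a list $H$. For a nonempty finite list $H$ and a diffeomorphism $t$ we define
$$R(H,t)=\big\{x\in\Sigma\ ;\ \|X_h(x)\|<\eta\,\|X_t(x)\|\ \text{ for all } h\in H\big\}.$$
This set is open, is disjoint from $\Fix(t)$, and contains $\Fix(H)-\Fix(t)$.

By a \emph{curve} we mean a smooth simple closed curve in $\Sigma$. A curve $\Gamma$
\emph{follows} a continuous map $v:\Sigma\to E$ if, at each $x\in\Gamma$, the vector
$v(x)$ is nonzero and makes an angle less than $\pi/3$ with the tangent line of
$\Gamma$. \emph{Subsurfaces} of $\Sigma$ are compact and connected, with smooth and
possibly empty boundary.

\section{Some known results}

The three lemmas of this section are variants of arguments of Bonatti \cite{b1,b2}; see
also \cite[Appendix~A]{frv}. We prove them in the form in which they will be used.

\begin{lemma}\label{local}
The identity has an open $C^1$-neighborhood $\cU$ such that, for all $f,t\in\cU$ and
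$x\in\Sigma$, the segment $[x,t(x)]$ is defined and
\begin{enumerate}
\item $\|X_f(y)-X_f(x)\|\leq\frac\eta2\|X_t(x)\|$ for all $y\in[x,t(x)]$;
\item if $t(x)\neq x$, every velocity vector of $[x,t(x)]$ makes an angle less than
$\pi/6$ with $X_t(x)$;
\item if $f,ft,\dots,ft^j\in\cU$, then
$\|X_{ft^j}-X_f-jX_t\|\leq\frac{j\eta}2\|X_t\|$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K>0$ bound the second fundamental form of $\Sigma$. Let $\cU$ consist of the maps
$f$ that satisfy $\|DX_f\|<\eta/4$ and move each point, in the metric of $\Sigma$, by less
than both $1/(2K)$ and the injectivity radius. If $c=[x,t(x)]$ has length $\ell>0$, then
$\|c'\|=\ell$ and $\|c''\|\leq K\ell^2<\ell/2$. Thus $X_t(x)=\int_0^1c'$ differs from each
$c'(s)$ by less than $\ell/2$. By \eqref{angle} we get (2) and $\ell\leq2\|X_t(x)\|$, and
the latter gives (1). For (3), sum over $g=f,ft,\dots,ft^{j-1}$ the identity
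$$X_{gt}(x)-X_g(x)-X_t(x)=X_g(t(x))-X_g(x)$$
and apply (1) to each right-hand side.
\end{proof}

We quote the following classical fact; see \cite[\S6]{m}.

\begin{ph}
On a compact surface with nonzero Euler characteristic, a continuous vector field that
points outward along the boundary has a zero.
\end{ph}

\begin{lemma}\label{one}
Let $f\in\cU$ and let $\cS$ be a subsurface with $\chi(\cS)\neq0$. If $X_f$ is nowhere
orthogonal to $\partial\cS$, then $f$ has a fixed point in $\cS$.
\end{lemma}

\begin{proof}
Let $Y(x)$ be the orthogonal projection of $X_f(x)$ to $T_x\Sigma$. By
Lemma~\ref{local}(2), the zeros of $Y$ are fixed by $f$. Along $\partial\cS$, the field $Y$
and the outward normal are linearly independent. Interpolating linearly between them in
a thin collar makes $Y$ point outward without creating zeros. So $Y$ has a zero in $\cS$.
\end{proof}

The next lemma is the only place where commutativity is used.

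\begin{lemma}\label{closing}
Let $t\in\cU$ commute with the terms of a nonempty finite list $H$ in $\cU$. Let $W$ be a
component of $R(H,t)$ that meets $\Fix(H)$ and whose closure does not meet $\Fix(H,t)$.
Then $W$ contains a curve that follows $X_t$.
\end{lemma}

\begin{proof}
Call a piecewise smooth path \emph{directed} if it lies in $R(H,t)$ and, at each of its
points $y$, its one-sided velocities are nonzero and make an angle less than $\pi/3$ with
$X_t(y)$.

If $x\in\Fix(H)-\Fix(t)$, then $[x,t(x)]$ is directed. Indeed, for $y\in[x,t(x)]$ and
$h\in H$, Lemma~\ref{local}(1) and \eqref{angle} give
$$\|X_h(y)\|\leq\tfrac\eta2\|X_t(x)\|<\eta\|X_t(y)\|,\qquad
\angle\big(X_t(y),X_t(x)\big)<\pi/6,$$
and we conclude by Lemma~\ref{local}(2).

Take $x_0\in W\cap\Fix(H)$ and let $x_k=t^k(x_0)$. By commutativity $x_k\in\Fix(H)$. By
induction on $k\geq0$, each $[x_k,x_{k+1}]$ is directed and lies in $W$. Let $q$ be a limit
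of a subsequence of $(x_k)$. Then $q\in\overline W\cap\Fix(H)$, so $t(q)\neq q$. Hence
$[q,t(q)]$ is directed, and so is any segment whose ends are close enough to $q$ and
$t(q)$. We can therefore find $l>k+1$ such that $[x_l,x_{k+1}]$ is directed. The polygon
$\gamma$ with successive vertices $x_{k+1},\dots,x_l,x_{k+1}$ is a closed directed path
in $W$.

Near any parameter $s$, the scalar product of $\gamma$ with the fixed vector
$X_t(\gamma(s))$ is strictly increasing. So $\gamma$ is locally injective, and among the
pairs $a<b$ with $\gamma(a)=\gamma(b)$ there is one that minimizes $b-a$. Then
$\gamma|_{[a,b]}$ is a simple closed directed polygon. The allowed velocities form open
convex cones, so its corners can be rounded off while keeping it simple and directed.
\end{proof}

\section{Preparing the proof of Theorem \ref{TC}}

By continuity of composition, we can fix an open $C^1$-neighborhood $\cV$ of the identity
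such that \emph{every product of at most $N^2$ elements of $\cV$ belongs to $\cU$}. This
will be the neighborhood of Theorem~\ref{TC}. For $n\geq0$ put
$$m_n=\sum_{k>n}\lfloor N/k\rfloor,\qquad \delta_n=\tfrac14+2\eta\,m_n .$$
The terms with $k>N$ vanish, so $m_n\leq N^2$ and $\frac14\leq\delta_n\leq\frac12$.

\begin{defn}\label{adapted}
A list $F=(f_0,f_1,\dots,f_n)$ of commuting diffeomorphisms is \emph{admissible} if
$f_1,\dots,f_n\in\cV$ and $f_0$ is a product of at most $m_n$ elements of $\cV$, the empty
product being $\Id$. A curve $\Gamma$ is \emph{adapted} to $F$ if it follows some map $v$
for which there are \emph{weights} $\lambda_0\in\mathbb Z$ and
$\lambda_1,\dots,\lambda_n\in\{0,1\}$, with $(\lambda_0,\dots,\lambda_n)\neq0$, such that on
$\Gamma$
$$\|X_{f_0}-\lambda_0v\|<\delta_n\|v\|,\qquad
\|X_{f_k}-\lambda_kv\|<\eta\|v\|\quad(1\leq k\leq n).$$
\end{defn}

Let $F$ be admissible, with $n\geq1$. A \emph{reduction} is a pair of integers $(i,j)$ with
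$1\leq i\leq n$ and $0\leq j\leq N/n$. The number of reductions is
\begin{equation}\label{count}
n\big(\lfloor N/n\rfloor+1\big)>N.
\end{equation}
To each of them we attach a shorter list and an open set,
$$F_{ij}=\big(f_0f_i^{\,j},f_1,\dots,\widehat{f_i},\dots,f_n\big),\qquad
R_{ij}=R(F_{ij},f_i),$$
where the hat marks an omitted term. The list $F_{ij}$ is admissible because
$m_n+j\leq m_{n-1}$, and clearly $\Fix(F_{ij},f_i)=\Fix(F)$.

\begin{lemma}\label{weights}
Let $F$ be admissible, with $n\geq1$.
\begin{enumerate}
\item A curve that lies in $R_{ij}$ and follows $X_{f_i}$ is adapted to $F$.
\item A curve adapted to $F$ is adapted to $F_{ij}$ and disjoint from $R_{ij}$, for all
reductions $(i,j)$ with at most one exception.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=f_0f_i^{\,j}$. Lemma~\ref{local}(3) applies by the choice of $\cV$, and gives
\begin{equation}\label{add}
\|X_g-X_{f_0}-jX_{f_i}\|\leq\tfrac{j\eta}2\|X_{f_i}\|.
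\end{equation}

(1) Take $v=X_{f_i}$, $\lambda_0=-j$, $\lambda_i=1$, and the other weights zero. The
inequalities for $k\geq1$ hold by the definition of $R_{ij}$. So does
$\|X_g\|<\eta\|v\|$, and \eqref{add} yields
$\|X_{f_0}+jv\|<(1+N)\eta\|v\|\leq\delta_n\|v\|$.

(2) Let $\Gamma$ be adapted to $F$, with map $v$ and weights $\lambda_k$. On $\Gamma$ we have
$\|X_{f_i}\|<2\|v\|$, so \eqref{add} yields
$$\|X_g-(\lambda_0+j\lambda_i)v\|<(\delta_n+2j\eta)\|v\|\leq\delta_{n-1}\|v\|.$$
Thus the inequalities of Definition~\ref{adapted} hold for $F_{ij}$ with the weights
$$\lambda_0+j\lambda_i,\ \lambda_1,\dots,\widehat{\lambda_i},\dots,\lambda_n.$$
If these all vanish, then $\lambda_i=1$, no other index $k\geq1$ has $\lambda_k=1$, and
$j=-\lambda_0$. This happens for at most one reduction. For any other, $\Gamma$ is adapted
to $F_{ij}$, and a term $h$ of $F_{ij}$ with nonzero weight satisfies
$\|X_h\|>\frac12\|v\|>\eta\|X_{f_i}\|$ on $\Gamma$. Hence $\Gamma\cap R_{ij}=\emptyset$.
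\end{proof}

\section{Proof of Theorem \ref{TC}}

We prove a statement about subsurfaces. The idea is that there are more reductions than
boundary curves, so some reduction suits the whole boundary. It provides either a common
fixed point or a new curve along which to cut, and only finitely many cuts are possible.

\begin{thm}\label{TPF}
Let $F=(f_0,\dots,f_n)$ be admissible. Let $\cS$ be a subsurface with
$0<|\chi(\cS)|\leq|\chi(\Sigma)|$ whose boundary curves are all adapted to $F$. Then
$\Fix(F)$ meets $\cS$.
\end{thm}

\begin{proof}
We use induction on $n$. Let $n=0$. On a boundary curve we have $\lambda_0\neq0$ and
$\|X_{f_0}-\lambda_0v\|<\frac12\|\lambda_0v\|$. By \eqref{angle}, $X_{f_0}$ makes an angle less
than $\pi/6+\pi/3=\pi/2$ with the tangent line, and Lemma~\ref{one} applies.

Now fix $F$ with $n\geq1$. Call $\cS$ \emph{bad} if it satisfies the hypotheses but misses
$\Fix(F)$. Call \emph{cell} any component of one of the sets $R_{ij}$ that meets the
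corresponding set $\Fix(F_{ij})$. If $\cS$ is bad, the compact set $\Fix(F_{ij})\cap\cS$ lies
in the open set $R_{ij}$, and so meets only finitely many of its components. Hence a bad
subsurface contains finitely many cells. Suppose that bad subsurfaces exist, and let $\cS$
be one that contains the fewest cells.

\smallskip
\emph{Finding a cell.} The number of boundary curves of $\cS$ is at most
$2-\chi(\cS)\leq N$. By \eqref{count} and Lemma~\ref{weights}(2), there is a reduction
$(i,j)$ such that all of them are adapted to $F_{ij}$ and disjoint from $R_{ij}$. The
induction hypothesis gives a point of $\Fix(F_{ij})\cap\cS$. The component $W$ of $R_{ij}$
through this point is a cell. It is connected and misses $\partial\cS$, so
$W\subset\Int(\cS)$.

\smallskip
\emph{Cutting through it.} Since $\overline W\subset\cS$ misses $\Fix(F)=\Fix(F_{ij},f_i)$,
Lemma~\ref{closing} gives a curve $\Gamma\subset W$ that follows $X_{f_i}$. By
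Lemma~\ref{weights}(1), $\Gamma$ is adapted to $F$. Remove from $\cS$ a thin open tubular
neighborhood of $\Gamma$, which is an annulus or a M\"obius band. The new boundary curves
are close to $\Gamma$ in position and direction. They are therefore adapted to $F$, with
the same map $v$ and the same weights.

The components of what remains have nonempty boundary, so their Euler characteristics are
at most $1$, and these add up to $\chi(\cS)\neq0$. If one of them equals $1$, let $\cS'$ be
that component. Otherwise none is positive, and some component $\cS'$ has
$\chi(\cS)\leq\chi(\cS')<0$. In both cases $\cS'$ is bad. But $\cS'\subset\cS-\Gamma$ does not
contain $W$, so it contains fewer cells than $\cS$. This is a contradiction.
\end{proof}

Theorem~\ref{TC} now follows by compactness, as in \cite{f}. Let $\mathcal F\subset\cV$ be a
commuting family. For any $f_1,\dots,f_n\in\mathcal F$, the list $(\Id,f_1,\dots,f_n)$ is
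admissible, and Theorem~\ref{TPF} with $\cS=\Sigma$ shows that
$\Fix(f_1,\dots,f_n)\neq\emptyset$. As $\Sigma$ is compact, the closed sets $\Fix(f)$,
$f\in\mathcal F$, have a common point. This point is fixed by the group that $\mathcal F$
generates. \qed

\begin{thebibliography}{9}

\bibitem{b1} C. Bonatti, \emph{Un point fixe commun pour des diff\'eomorphismes commutants
de $S^2$}, Ann. of Math. \textbf{129} (1989), 61--69.

\bibitem{b2} C. Bonatti, \emph{Diff\'eomorphismes commutants des surfaces et stabilit\'e des
fibrations en tores}, Topology \textbf{29} (1990), 101--126.

\bibitem{f} S. Firmo, \emph{A note on commuting diffeomorphisms on surfaces}, Nonlinearity
\textbf{18} (2005), 1511--1526; arXiv:math/0408010.

\bibitem{frv} S. Firmo, J. Rib\'on and J. Velasco, \emph{Fixed points for nilpotent actions
on the plane and the Cartwright--Littlewood theorem}, arXiv:1306.0232.

\bibitem{fhp} J. Franks, M. Handel and K. Parwani, \emph{Fixed points of abelian actions},
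J. Mod. Dyn. \textbf{1} (2007), 443--464; arXiv:math/0607557.

\bibitem{lima} E. L. Lima, \emph{Common singularities of commuting vector fields on
$2$-manifolds}, Comment. Math. Helv. \textbf{39} (1964), 97--110.

\bibitem{m} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press
of Virginia, 1965.

\bibitem{r} J. Rib\'on, \emph{Fixed points of nilpotent actions on surfaces of negative
Euler characteristic}, arXiv:2101.04871.

\end{thebibliography}

\end{document}
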